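# 3d SUSY enhancement made manifest: $\mathcal N=4$ Lagrangians for twisted Argyres–Douglas reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $U(1)_r$-twisted circle reductions of the $(A_1,A_{2n-1})$, $(A_1,D_{2n+1})$ and $(A_1,D_{2n})$ Argyres–Douglas theories are described by 3d $\mathcal N=2$ abelian gauge theories with monopole superpotentials. Their enhancement to $\mathcal N=4$ has been tested in low-rank examples. We derive it for every $n$, by converting each family, through a sequence of basic confining dualities, into a Chern–Simons-matter theory whose Lagrangian has $\mathcal N=4$ supersymmetry. The dual gauge group has rank at most three, and $n$ enters only through a Chern–Simons level. For all $n$ we then obtain the superconformal R-symmetry, the Higgs and Coulomb branch Hilbert series, the round-sphere partition function, and the unitary TQFT that shares its twisted partition functions with the A-twist.

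## 1 Introduction and summary

A renormalization group flow can end at a fixed point with more supersymmetry than its starting point. The evidence for such an enhancement is usually indirect, and consists of a few terms in the expansion of the superconformal index. A more complete explanation is a dual Lagrangian in which the extra supercharges are symmetries of the action.

Many three-dimensional examples arise by reducing a 4d $\mathcal N=2$ Argyres–Douglas (AD) theory on a circle with a $U(1)_r$ twist [2,3]. Arabi Ardehali, Gang, Rajappa and Sacchi [1] carried out the minimal twist, $\gamma=1$, on the $\mathcal N=1$ Lagrangians of [4]. From $(A_1,A_{2n})$ they recovered the Gang–Kim–Stubbs theories [5]. From $(A_1,A_{2n-1})$, $(A_1,D_{2n+1})$ and $(A_1,D_{2n})$ they found three new families of abelian theories, whose rank grows with $n$. They proposed that these flow to $\mathcal N=4$ SCFTs with no Coulomb branch and with the Higgs branch of the 4d parent. They tested this on the two smallest members of each family. For $(A_1,A_3)$ they also proposed an $\mathcal N=3$ dual and computed the modular data.

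Other abelian descriptions follow from the 4d BPS spectrum [6]. These have been used to study higher twists up to rank eight [7], full modular data in low rank [8], and further AD theories [9]. The 3d/3d correspondence has been applied to $(A_1,A_{2n})$ [10]. For that rank-zero family, Okazaki and Smith [11] proposed symplectic Chern–Simons duals with manifest $\mathcal N=4$ supersymmetry. To our knowledge, no such duals have been given for the three families with a Higgs branch, and their enhancement has not been derived for general $n$.

### The $\mathcal N=4$ duals

Our main result is that the three abelian families of [1] are infrared dual to the theories in Table 1, with no additional topological sector.

| 4d parent | Gauge group | Matter | Superpotential |
|---|---|---|---|
| $(A_1,A_{2n-1})$, $n\ge2$ | $U(2)_{n+1,-(n+1)}$ | hyper $(Q,\tilde Q)$ in $\mathbf 2$ | $0$ |
| $(A_1,D_{2n+1})$, $n\ge1$ | $SU(2)_{n+\frac12}\times U(1)_0$ | half-hyper $Q$ in $\mathbf 2_0$, twisted hyper $(P,\tilde P)$ in $\mathbf 2_{-1}$, singlet $\phi$ | $\phi\,\tilde PP+(QP)(Q\tilde P)$ |
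| $(A_1,D_{2n})$, $n\ge2$ | $U(2)_{n,-n}\times U(1)_0$ | hyper $(Q,\tilde Q)$ in $\mathbf 2_0$, twisted hyper $(P,\tilde P)$ in $\mathbf 2_{-1}$, singlet $\phi$ | $\phi\,\tilde PP+(QP)(\tilde Q\tilde P)$ |

*Table 1. Parentheses denote contraction with $\epsilon$. The levels are $\mathcal N=2$ Chern–Simons (CS) levels, and $U(2)_{k,-k}$ has the quadratic form $k[\mathrm{tr}\,u^2-(\mathrm{tr}\,u)^2]$.*

The first entry is the Gaiotto–Witten theory [13] of the superalgebra $\mathfrak{su}(2|1)$. The other two are the $\mathfrak{osp}(1|2)$ and $\mathfrak{su}(2|1)$ theories coupled to $T[SU(2)]$ and $T[U(2)]$, respectively.

Table 2 lists what follows for all $n$. In every case the Coulomb branch Hilbert series is $1$, and the R-symmetry inherited from four dimensions is the superconformal one, as assumed in [1].

| 4d parent | Higgs Hilbert series | $\lvert Z_{S^3}\rvert$ | Unitary TQFT |
|---|---|---|---|
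| $(A_1,A_{2n-1})$ | $\mathbb C^2/\mathbb Z_n$ | $\frac1{n+1}\tan\frac{\pi}{2n+2}$ | $U(2)_{n-1,-(n+1)}$ |
| $(A_1,D_{2n+1})$ | $\mathbb C^2/\mathbb Z_2$ | $(2n+1)^{-3/2}$ | $U(1)_{2n+1}$ |
| $(A_1,D_{2n})$ | Eq. (3.17) | $\frac1{4n^2}$ | $\mathbb Z_n$ gauge theory |

*Table 2. The last column, written with bosonic levels, is the endpoint of the moment-map deformation of Section 4.*

### The duality technique

We use sequential deconfinement [19]. The main step trades one unit of non-abelian CS level for one abelian gauge node. Its partition function identity is known: it is Kashaev's eigenvalue equation for the Dehn twist [20], and its iteration is an integral version of a Bailey chain [21]. Closely related abelian quiver duals of $\mathcal N=2$ CS-SQCD were obtained by another method in [12]. We claim no novelty for the chain itself. What is new are the ways of opening and closing it that connect Table 1 to the theories of [1].

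The argument is a physical derivation of the usual kind. We assume the standard dualities listed in Section 2.3 and apply them to one gauge node at a time. Monopole terms are followed through their quantum numbers. On $S^3_b$ we use the usual contour prescriptions and exchange orders of integration without analytic estimates. The identification of the abelian theories with the 4d reductions is taken from [1].

### Outline of the paper

Section 2 explains why the theories of Table 1 have $\mathcal N=4$ supersymmetry and sets up the deconfinement. Section 3 derives the dualities and their consequences. Section 4 treats the A-twist, and Section 5 lists open problems. Appendix A derives the CS terms in the basic identities.

## 2 $\mathcal N=4$ Chern–Simons theories and their deconfinement

### 2.1 Notation

Let $\omega=\frac i2(b+b^{-1})$ and $\mathrm e[f]=e^{i\pi f}$. A chiral multiplet of R-charge $R$ and real mass $\mu_0$ contributes to the $S^3_b$ partition function the hyperbolic gamma function $\Gamma(\mu)$. We call $\mu=\omega R+\mu_0$ its complex mass. We have

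$$\Gamma(x)\Gamma(2\omega-x)=1,\qquad \Gamma(x)\sim \mathrm e\big[\mp\tfrac12(x-\omega)^2\big]\quad(x\to\pm\infty),\tag{2.1}$$

where the asymptotic form holds up to a constant phase. We write $\Gamma(a\pm x)=\Gamma(a+x)\Gamma(a-x)$. The symbol $\doteq$ means equality up to CS terms for background fields.

An abelian theory has the integrand $\mathrm e[K_{ij}x_ix_j+2\zeta_ix_i]\prod_\chi\Gamma(\rho_\chi\cdot x+\mu_\chi)$. All charges of a bare monopole $V_m$ are encoded in

$$\mathcal M(m)=K_{ij}m_ix_j+\zeta\cdot m+\tfrac12\sum_\chi(\omega-\mu_\chi-\rho_\chi\cdot x)\,|\rho_\chi\cdot m|.\tag{2.2}$$

The coefficient of $x_i$ is the $i$-th gauge charge, and the remainder is the complex mass. Thus $V_m$ can appear in the superpotential precisely when $\mathcal M(m)=2\omega$. Each factor of the integrand contributes additively to $\mathcal M$. The signs agree with those of [1].

For the trial R-symmetry $R_s=R_0-sA$ of [1], hypermultiplets and twisted hypermultiplets have complex masses

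$$h=\tfrac12\omega(1+s),\qquad \tilde h=\omega-h,\tag{2.3}$$

and $\phi$ has mass $2h$. The $U(2)$ scalars are $u_{1,2}=\frac\lambda2\pm\sigma$, with measure $d\lambda\,[d\sigma]$, where $[d\sigma]=d\sigma/(2\Gamma(\pm2\sigma))$. The CS factor is $\mathrm e[-2ku_1u_2]$ for $U(2)_{k,-k}$ and $\mathrm e[2k\sigma^2]$ for $SU(2)_k$.

### 2.2 The $\mathcal N=4$ Lagrangians

Start from the $\mathcal N=3$ CS-matter Lagrangian with the gauge group and hypermultiplets of Table 1. The $U(1)_0$ factor is an auxiliary $\mathcal N=4$ vector multiplet, which contains $\phi$.

For both $SU(2)_k$ and $U(2)_{k,-k}$, the CS form is proportional to the determinant of a $2\times2$ matrix, and so is its inverse. Eliminating the adjoint chiral therefore gives a superpotential proportional to $\frac1k\det J$, where $J$ is the complex moment map. The three cases are as follows.

- For $(A_1,A_{2n-1})$, $J=Q\tilde Q$ has rank one, so $\det J=0$.
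- For $(A_1,D_{2n})$, $J=Q\tilde Q+P\tilde P$, so $\det J=(QP)(\tilde Q\tilde P)$.
- For $(A_1,D_{2n+1})$, $\det J$ is a combination of $(QP)(Q\tilde P)$ and $(\tilde PP)^2$. A shift of $\phi$ removes the second term.

These are the superpotentials of Table 1. Each preserves a symmetry $U(1)_A$ with charges

$$A(Q)=A(\tilde Q)=-\tfrac12,\qquad A(P)=A(\tilde P)=\tfrac12,\qquad A(\phi)=-1.\tag{2.4}$$

This symmetry commutes with the two manifest supercharges. It does not commute with $SO(3)_R$, because the two scalars in an $SO(3)_R$ doublet have opposite $A$. It therefore rotates the third supercharge into a fourth. This is the mechanism of [13–15]. The actions are $\mathcal N=4$ superconformal, and their superconformal R-symmetry is the one with $s=0$.

### 2.3 Basic dualities

We need three groups of confining dualities. Their integral identities are known [22].

The first is SQED with one flavor, which is dual to the XYZ model [16]:

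$$\int dz\,\mathrm e[2\zeta z]\,\Gamma(a\pm z)=\Gamma(2a)\,\Gamma(\omega-a\pm\zeta).\tag{2.5}$$

The second is $SU(2)$ with $F=4,3,2$ doublets at level $2-F/2$, which confines into its mesons $M$ [17]. For $F=4$ there is also a monopole field $Y$, with $\mathcal W=Y\,\mathrm{Pf}M$. The identities are

$$\int[d\sigma]\prod_{a=1}^4\Gamma(\mu_a\pm\sigma)=\Gamma\Big(2\omega-\sum_a\mu_a\Big)\prod_{a<b}\Gamma(\mu_a+\mu_b),\tag{2.6}$$

$$\int[d\sigma]\,\mathrm e[\sigma^2]\prod_{a=1}^3\Gamma(\mu_a\pm\sigma)\doteq\prod_{a<b}\mathrm e[-\mu_a\mu_b]\,\Gamma(\mu_a+\mu_b),\tag{2.7}$$

$$\int[d\sigma]\,\mathrm e[2\sigma^2]\prod_{a=1}^2\Gamma(\mu_a\pm\sigma)\doteq\mathrm e\big[\tfrac12(\mu_1-\mu_2)^2-\omega(\mu_1+\mu_2)\big]\,\Gamma(\mu_1+\mu_2).\tag{2.8}$$

The third is $U(1)$ with two chirals of charge $+1$ and $F'=2,1,0$ chirals of charge $-1$, at level $1-F'/2$ and with $\mathcal W=V_+$. It also confines into its mesons [18]. For $F'=2$ the monopole $V_-$ becomes a singlet $S$, with $\mathcal W=S\det M$. Define

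$$\psi_u(x)=\mathrm e[\omega x]\,\Gamma(x+u_1)\Gamma(x+u_2),\qquad T_\lambda(x,y)=\mathrm e\big[\tfrac12(x+y)^2+\lambda(x+y)\big]\,\Gamma(x-y),\tag{2.9}$$

where $\lambda=u_1+u_2$. With $\Sigma=\lambda+\nu_1+\nu_2$, the three identities are

$$\int dx\,\mathrm e[(\Sigma-\omega)x]\,\psi_u(x)\prod_{b=1}^2\Gamma(\nu_b-x)=\mathrm e[\nu_1\nu_2-u_1u_2]\,\Gamma(2\omega-\Sigma)\prod_{a,b}\Gamma(u_a+\nu_b),\tag{2.10}$$

$$\int dy\;T_\lambda(x,y)\,\psi_u(y)\doteq\mathrm e[-2u_1u_2]\,\psi_u(x),\tag{2.11}$$

$$\int dx\;\mathrm e[x^2+\omega x]\,\psi_{(\sigma,-\sigma)}(x)\doteq\mathrm e[3\sigma^2].\tag{2.12}$$

In (2.7)–(2.12), only a constant that depends on $b$ has been dropped.

### 2.4 Trading a unit of level for a node

Read (2.11) from right to left. A doublet $d$, attached to an abelian node $x$, is replaced by a new node $y$, a link field $\Phi$ and a new doublet $d'$, with $d=\Phi d'$. The non-abelian level drops by one, and the monopole $V_+$ of the new node enters the superpotential. We call this the *move*.

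To follow monopoles already present, give $x$ flux $m$ and $y$ flux $m'$. By (2.2), the factors $\psi$ and $T$ contribute

$$\begin{aligned}\mathcal M_\psi(m;x)&=\tfrac12\omega m+\big(\omega-x-\tfrac\lambda2\big)|m|,\\ \mathcal M_T(m,m')&=\tfrac12(m+m')(x+y+\lambda)+\tfrac12(\omega-x+y)\,|m-m'|.\end{aligned}\tag{2.13}$$

The image of a monopole must satisfy $\mathcal M_T(m,m')+\mathcal M_\psi(m';y)=\mathcal M_\psi(m;x)$. The coefficients of $y$ and $x$ give $\max(m,m')=|m'|$ and $\min(m,m')=-|m|$. The coefficient of $\omega$ then leaves the single solution $m'=-\max(m,0)$.

So flux $+1$ on the last node extends to $(+1,-1)$, while fluxes $0$ and $-1$ do not extend. By induction, a chain with gauge nodes $x_1,\dots,x_n$ carries the superpotential

$$\mathcal W_{\rm chain}=\sum_{j=1}^{n-1}V_{e_j-e_{j+1}}+V_{e_n}.\tag{2.14}$$

When one unit of level and two doublets remain, the chain can be closed. Setting $\mu_1=x+\frac\lambda2$ and $\mu_2=-y-\frac\lambda2$ in (2.8) gives

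$$\int[d\sigma]\,\mathrm e[-2u_1u_2]\,\psi_u(x)\,\psi_{-u}(-y)\doteq T_\lambda(x,y).\tag{2.15}$$

### 2.5 The index

Let $t_H=q^{1/2}/y$ and $t_C=q^{1/2}y$, where $y$ here is the $U(1)_A$ fugacity of [1]. The Higgs and Coulomb Hilbert series are the limits $t_C\to0$ and $t_H\to0$ of the index [23].

In a flux sector $m$, the index counts gauge-invariant dressings of the bare monopole by the following letters, with $j\ge0$.

- A hypermultiplet chiral of weight $\rho$ multiplies the bare monopole by $t_C^{|\rho(m)|/4}$. It has bosonic letters $t_H^{1/2}q^{|\rho(m)|/2+j}$ of charge $\rho$, and fermionic letters $-t_H^{1/2}t_C\,q^{|\rho(m)|/2+j}$ of charge $-\rho$.
- A twisted hypermultiplet contributes in the same way, with $t_H\leftrightarrow t_C$.
- The singlet $\phi$ has letters $t_Hq^j$ and $-t_Cq^j$.
- A root $\alpha$ multiplies the bare monopole by $q^{-|\alpha(m)|/4}$. It has one fermionic letter $-q^{|\alpha(m)|/2}$ of charge $\alpha$.

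## 3 3d SUSY enhancement from 3d dualities

### 3.1 The $(A_1,A_{2n-1})$ family

Set $k=n+1$, and let $\xi$ be the FI parameter. The first theory of Table 1 has

$$Z=\int d\lambda\,[d\sigma]\;\mathrm e[2\xi\lambda-2ku_1u_2]\prod_{a=1}^2\Gamma(h\pm u_a).\tag{3.1}$$

The matter factor is $\doteq\psi_u(h)\psi_{-u}(h)$. Apply the move $n$ times, starting from $Q$, and close the chain with (2.15). This produces $\prod_{j=0}^nT_\lambda(x_j,x_{j+1})$, with fixed ends $x_0=h$ and $x_{n+1}=-h$.

The variable $\lambda$ now appears only in $\mathrm e[2\lambda(\xi+\sum_jx_j)]$. This is a level-one BF term, so it removes one gauge field and leaves no topological sector. Hence

$$\begin{aligned}Z\doteq\int d^nx\;&\delta\Big(\xi+\sum_jx_j\Big)\,\mathrm e\Big[\sum_{j=1}^nx_j^2+\sum_{j=1}^{n-1}x_jx_{j+1}+h(x_1-x_n)\Big]\\&\times\Gamma(h-x_1)\,\Gamma(h+x_n)\prod_{j=1}^{n-1}\Gamma(x_j-x_{j+1}).\end{aligned}\tag{3.2}$$

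It remains to follow (2.14) through the closing step. Since $\mathcal M_T(-1,0)=\mathcal M_\psi(-1;x)$, the term $V_{e_{n-1}-e_n}$ survives. For flux $+1$ the two expressions differ. The new meson feels that flux and cannot dress the monopole. So $V_{e_n}$ has no image, and

$$\mathcal W=\sum_{j=1}^{n-1}V_{e_j-e_{j+1}}.\tag{3.3}$$

The global symmetry has rank two in both frames.

Now set $\xi=0$ and eliminate $x_n$. The CS matrix becomes $K_{ij}-K_{in}-K_{nj}+K_{nn}$, where $K$ has $1$ on the diagonal and $\frac12$ next to it. This matrix, the gauge charges and (3.3) are those of [1].

The variables used in [1] are $x_j+(j-\frac{n+1}2)\tau$, with $\tau=\omega(1-s)/(n+1)$. In these variables the $n-1$ inner links have $R_s=\frac{1-s}{n+1}$ and the two end fields have $R_s=\frac{1+ns}{n+1}$, again as in [1]. The gauge–R CS levels are then fixed by (3.3). At $s=0$ our integrand gives $\frac23$ for $n=2$ and $(1,\frac12)$ for $n=3$, which are the values quoted there.

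#### Moduli space and sphere partition function

Let $\Delta=|m_1-m_2|$. The bare monopole of flux $(m_1,m_2)$ has weight

$$t_C^{(|m_1|+|m_2|-\Delta)/2}\;t_H^{-\Delta/2}$$

and gauge charge $-k(m_2,m_1)$.

As $t_C\to0$ we need $m_1m_2\le0$. The only matter letters left are the scalars $Q_a,\tilde Q_a$ with $m_a=0$. The Gauss law then restricts the flux to $(m,0)$, and the dressing gives $t_H^{k|m|/2}/(1-t_H)$. Therefore

$$\mathrm{HS}_H=\frac1{1-t_H}\sum_{m\in\mathbb Z}f^m\,t_H^{n|m|/2},\tag{3.4}$$

which is the Hilbert series of $\mathbb C^2/\mathbb Z_n$.

This can be checked in the abelian frame. Call the chirals in (3.2) $\Phi_0,\dots,\Phi_n$, in their order along the chain. A monomial is gauge invariant when its exponents form an arithmetic progression. The invariants are thus generated by $X=\prod\Phi_j^{\,j}$, $X'=\prod\Phi_j^{\,n-j}$ and $M=\prod\Phi_j$, with $XX'=M^n$.

For the Coulomb limit, take a nonzero flux. A dressing without root letters needs at least $k(|m_1|+|m_2|)$ matter letters, which outweigh $t_H^{-\Delta/2}$. A root letter cancels that negative power, and root letters save at most two matter letters. Since $k\ge3$, the power of $t_H$ is positive in either case. Hence $\mathrm{HS}_C=1$.

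The same letters give the first orders of the full index:

$$\begin{aligned}\mathcal I={}&\big(1+t_H+t_H^2+t_H^3-2t_Ht_C+t_Ht_C^2+\cdots\big)\\&+\sum_{m\ne0}f^mt_H^{n|m|/2}\big(1+t_H-t_C+t_H^2-t_Ht_C+\cdots\big)+\cdots.\end{aligned}\tag{3.5}$$

For $n=2,3$ this reproduces every term of the abelian indices displayed in [1].

On the round sphere at $s=0$ we have $\Gamma(h\pm u)=1/(2\cosh\pi u)$. The one-loop factor in (3.1) is then one half of

$$\frac{\sinh^2\pi(u_1-u_2)}{\cosh\pi u_1\cosh\pi u_2}=2\cosh\pi(u_1-u_2)-\frac{\cosh\pi u_1}{\cosh\pi u_2}-\frac{\cosh\pi u_2}{\cosh\pi u_1}.$$

Each term is a sum of exponentials in one of the variables. Integrating $e^{\pm\pi u_2}$ over $u_2$ sets $u_1=\frac\xi k\mp\frac i{2k}$, a shift that crosses no pole. Adding the terms gives

$$|Z_{S^3}|=\frac1k\,\frac{\sin(\pi/k)}{\cosh(2\pi\xi/k)+\cos(\pi/k)}.\tag{3.6}$$

Sphere partition functions of unitary Gaiotto–Witten theories were computed earlier in [24]. For $k=3$ and $\xi=0$, (3.6) equals $1/(3\sqrt3)$, the value found in [1] from the abelian theory.

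### 3.2 The $(A_1,D_{2n+1})$ family

With FI parameter $\eta$, the second theory of Table 1 has

$$Z=\Gamma(2h)\int dz\,[d\sigma]\;\mathrm e[2\eta z+(2n+1)\sigma^2]\;\Gamma(h\pm\sigma)\,\Gamma(\tilde h\pm\sigma\pm z).\tag{3.7}$$

Write $2n+1=3+2(n-1)$. Use (2.12) to replace $\mathrm e[3\sigma^2]$ by a first node, and then apply the move $n-1$ times at $\lambda=0$. The result is a chain with superpotential (2.14).

The $SU(2)$ level is now zero. There are four doublets $d,Q,P,\tilde P$, with masses $x_n,\ h,\ \tilde h-z,\ \tilde h+z$. The node confines by (2.6), and the superpotential of the confined fields is

$$\phi M_{P\tilde P}+M_{QP}M_{Q\tilde P}+Y\big(M_{dQ}M_{P\tilde P}-M_{dP}M_{Q\tilde P}+M_{d\tilde P}M_{QP}\big).$$

Integrating out the two massive pairs leaves $Y^2M_{dP}M_{d\tilde P}$. The light fields contribute

$$\Gamma(h-x_n)\,\Gamma(h+x_n)\,\Gamma(\tilde h+x_n\pm z),$$

where the first factor is $Y$.

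The $z$ node is now SQED with one flavor. By (2.5) it is replaced by the meson $\Phi_2=M_{dP}M_{d\tilde P}$ and two fields $v_\pm$. We arrive at

$$Z\doteq\int d^nx\;\mathrm e[x_1^2+\omega x_1]\prod_{j=1}^{n-1}T_0(x_j,x_{j+1})\;F(x_n),\tag{3.8}$$

where

$$F(x)=\mathrm e[\omega x]\,\Gamma(h+x)\,\Gamma(2\tilde h+2x)\,\Gamma(h-x)\,\Gamma(h-x\pm\eta).$$

By (2.2), $F$ contributes $\frac12\omega m+(\omega-x)|m|$ to a monopole. This equals $\mathcal M_\psi(m;x)$ at $\lambda=0$, so every term of (2.14) survives:

$$\mathcal W=\sum_{j=1}^{n-1}V_{e_j-e_{j+1}}+V_{e_n}+\Phi_2\,(Y^2+v_+v_-).\tag{3.9}$$

This is the theory of [1], in which $(v_+,Y,v_-)$ is the $SU(2)_f$ triplet. The CS matrix has diagonal $(\frac32,1,\dots,1,\frac12)$ and entries $\frac12$ next to the diagonal. For $n=1$ it is $K=1$.

The variables of [1] are $x_j+j\tau$, with $\tau=\omega(1-s)/(2n+1)$. In these variables the links and $\Phi_2$ have mass $\tau$, the triplet has mass $\omega-\frac\tau2$, and $M_{dQ}$ has mass $\omega s+\frac\tau2$. These are the R-charges of [1]. At $s=0$ the gauge–R levels are $\frac23$ for $n=1$ and $(0,\frac15)$ for $n=2$, also in agreement.

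#### Moduli space and sphere partition function

Let the doublet have fluxes $\pm m$, and let $l$ be the $U(1)$ flux. The bare monopole has weight

$$t_C^{-|m|/2}\;t_H^{(|l+m|+|l-m|)/2-|m|}.$$

Its $SU(2)$ Cartan charge is $(2n+1)m$, in units where the doublet has charges $\pm1$.

Cancelling one unit of this charge costs at least $q^{|m|/2}$. This is immediate for the letters of $Q$ and of the roots. The letters of $P,\tilde P$ come in $U(1)$-neutral pairs, and a pair of charge $\pm2$ costs at least $q^{(|l+m|+|l-m|)/2}$, whose exponent is at least $|m|$.

A sector with $m\ne0$ therefore carries at least the factor $q^{(2n+1)m^2/2}\,t_C^{-|m|/2}$, and it vanishes in both limits. At $m=0$, the scalar $Q$ alone forms no invariants, while $P,\tilde P$ form only $\tilde PP$. Thus

$$\mathrm{HS}_H=\frac1{1-t_H}\sum_{l\in\mathbb Z}f^{2l}\,t_H^{|l|},\qquad \mathrm{HS}_C=\frac{1-t_C}{1-t_C}=1.\tag{3.10}$$

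The first is the Hilbert series of $\mathbb C^2/\mathbb Z_2$.

The level enters the index only through $m\neq0$. For $n=1$, the leading such terms have $m=1$ and $l=0,\pm1$, dressed by one root letter and one $Q$. They give $(f^2+1+f^{-2})\,t_H^2t_C$. This is exactly the difference between the $(A_1,D_3)$ and $(A_1,D_5)$ indices displayed in [1].

On the round sphere we use

$$\int\frac{e^{2\pi i\eta z}\,dz}{4\cosh\pi(z+\sigma)\cosh\pi(z-\sigma)}=\frac{\sin2\pi\eta\sigma}{2\sinh\pi\eta\,\sinh2\pi\sigma}.\tag{3.11}$$

With $N=2n+1$, the remaining integral in (3.7) is Gaussian:

$$|Z_{S^3}|=\left|\int d\sigma\,e^{i\pi N\sigma^2}\,\frac{\sinh\pi\sigma\,\sin2\pi\eta\sigma}{\sinh\pi\eta}\right|=\frac{\sinh(\pi\eta/N)}{\sqrt N\,\sinh\pi\eta}.\tag{3.12}$$

For $N=3$ this equals (3.6) with $k=3$ and $\xi=\eta$. The agreement is required by $(A_1,D_3)=(A_1,A_3)$, and it is a nontrivial check because the two $\mathcal N=4$ Lagrangians differ.

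### 3.3 The $(A_1,D_{2n})$ family

The third theory of Table 1 has

$$Z=\Gamma(2h)\int d\lambda\,dz\,[d\sigma]\;\mathrm e[2\xi\lambda-2\eta z-2nu_1u_2]\prod_{a=1}^2\Gamma(h\pm u_a)\,\Gamma\big(\tilde h\pm(u_a-z)\big).\tag{3.13}$$

We convert it in four steps.

**Step 1.** Introduce a massive pair $S,\tilde S$, and write the quartic coupling as $S(QP)+\tilde S(\tilde Q\tilde P)-S\tilde S$. The fields $Q,P,S$ then form the confined side of (2.10), with $\nu=(h,\tilde h-z)$. Hence

$$\begin{aligned}&\mathrm e[-u_1u_2]\prod_a\Gamma(h+u_a)\Gamma(\tilde h+u_a-z)\\&\quad\doteq\mathrm e[hz]\,\Gamma(\omega+\lambda-z)\int dx_1\,\mathrm e[(\lambda-z)x_1]\,\Gamma(h-x_1)\,\Gamma(\tilde h-z-x_1)\,\psi_u(x_1).\end{aligned}$$

The gamma function outside the integral is $\tilde S$. The operator map is $Q=Bd$, $P=B'd$ and $S=V_{-e_1}$, where $B,B'$ are the two new fields of charge $-1$.

**Step 2.** Apply the move $n-1$ times. By Section 2.4 the superpotential becomes

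$$\mathcal W_{\rm chain}+\phi\,B'\,\Phi_1\cdots\Phi_{n-1}\,d\tilde P+\tilde S\big[(\tilde Q\tilde P)-V_{-e_1}\big].$$

**Step 3.** The $SU(2)$ level is now $\frac12$, and there are three doublets $d,\tilde Q,\tilde P$. Use (2.7) with $\mu=(x_n+\frac\lambda2,\ h-\frac\lambda2,\ \tilde h+z-\frac\lambda2)$. This gives

$$\begin{aligned}&\int[d\sigma]\,\mathrm e[-u_1u_2]\,\psi_u(x_n)\prod_a\Gamma(h-u_a)\Gamma(\tilde h+z-u_a)\\&\quad\doteq\mathrm e[(\lambda-z)x_n-hz]\,\Gamma(h+x_n)\,\Gamma(\tilde h+z+x_n)\,\Gamma(\omega+z-\lambda).\end{aligned}$$

The three factors are the mesons $C=d\tilde Q$, $C'=d\tilde P$ and $M_0=(\tilde Q\tilde P)$.

For flux $m$ on node $n$, the right side contributes $\frac12m(\lambda-z)+\frac12|m|(\omega-z-2x_n)$ to $\mathcal M$. At $m=-1$ this equals $\mathcal M_\psi$. At $m=+1$ it falls short by $\omega+z-\lambda$, which is the mass of $M_0$. So $V_{e_{n-1}-e_n}$ is unchanged, while $V_{e_n}$ maps to $M_0V_{e_n}$.

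The fields $\tilde S$ and $M_0$ are massive, and the F-term of $\tilde S$ sets $M_0=V_{-e_1}$. The last monopole term therefore becomes $V_{e_n-e_1}$.

**Step 4.** Only $B'$ and $C'$ are now charged under $z$. After a shift of $z$, (2.5) gives

$$\begin{aligned}&\int dz\,\mathrm e[-(2\eta+x_1+x_n)z]\,\Gamma(\tilde h-x_1-z)\,\Gamma(\tilde h+x_n+z)\\&\quad=\mathrm e\big[\tfrac12(x_1+x_n)^2+\eta(x_1+x_n)\big]\,\Gamma(2\tilde h+x_n-x_1)\,\Gamma(h+\eta+x_1)\,\Gamma(h-\eta-x_n).\end{aligned}$$

The new fields are $\Phi_n=B'C'$ and $v_\pm$. The monopole terms have fluxes $(m_1,m_n)$ equal to $(0,0)$, $(1,0)$, $(0,-1)$ or $\pm(1,-1)$. For each of these, both sides contribute $\frac12|m_1|(h+x_1)+\frac12|m_n|(h-x_n)$ to $\mathcal M$. All the monopole terms therefore survive.

Integrating over $\lambda$ as before, and writing $x_{n+1}=x_1$, we obtain

$$\begin{aligned}Z\doteq\Gamma(2h)\int d^nx\;&\delta\Big(\xi+\sum_jx_j\Big)\,\mathrm e\Big[\tfrac12\sum_{j=1}^n(x_j+x_{j+1})^2+\eta(x_1+x_n)\Big]\prod_{j=1}^{n-1}\Gamma(x_j-x_{j+1})\\&\times\Gamma(2\tilde h+x_n-x_1)\,\Gamma(h-x_1)\,\Gamma(h+x_n)\,\Gamma(h+\eta+x_1)\,\Gamma(h-\eta-x_n),\end{aligned}\tag{3.14}$$

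with superpotential

$$\mathcal W=\sum_{j\in\mathbb Z_n}V_{e_j-e_{j+1}}+\Phi_nv_+v_-+\phi\,\Phi_1\cdots\Phi_n.\tag{3.15}$$

This is the theory of [1], where $\phi$ is called $\beta$. The variables used there are $x_j+(j-\frac{n+1}2)\tau$, with $\tau=\omega(1-s)/n$. At $\xi=\eta=0$ the links then have mass $\tau$, the fields $v_\pm$ have mass $\omega-\frac\tau2$, and $B,C$ have mass $\omega s+\frac\tau2$. These are the R-charges of [1]. For $n=3$ and $s=0$ the gauge–R levels are $(\frac13,\frac16)$, as quoted there.

**Remark.** The CS form in (3.14) is

$$\tfrac12\sum_{j\in\mathbb Z_n}(x_j+x_{j+1})^2\quad\text{restricted to}\quad\sum_jx_j=0.\tag{3.16}$$

This is also the Hessian of the function $Q^{\gamma=1}$ that defines the levels in [1]. It agrees with the matrix printed in the arXiv version of [1] for $n=2,3$. For $n\ge4$ that tridiagonal matrix should be replaced by (3.16). For example, at $n=4$ the printed matrix would give the superpotential monopole $V_{1,-1,0}$ the gauge charge $(\frac12,\frac12,\frac12)$. The form (3.16) becomes $(x_1+x_2)^2+(x_2+x_3)^2$, and it makes this monopole neutral.

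#### Moduli space and sphere partition function

The bare monopole of flux $(m_1,m_2;l)$ has weight

$$t_C^{(|m_1|+|m_2|-\Delta)/2}\;t_H^{(|m_1-l|+|m_2-l|-\Delta)/2}$$

and $U(2)$ charge $-n(m_2,m_1)$. Both exponents are non-negative.

The Higgs limit works as in Section 3.1, with the extra letter $\phi$ and the extra sum over $l$:

$$\mathrm{HS}_H=\frac1{(1-t_H)^2}\sum_{m,l\in\mathbb Z}v^mf^l\;t_H^{[(n-1)|m|+|m-l|+|l|]/2}.\tag{3.17}$$

This is the monopole formula [25] for the quiver $[n-1]-U(1)-U(1)-[1]$, which is the 3d mirror of $(A_1,D_{2n})$ [26]. It is therefore the Hilbert series of the 4d Higgs branch.

In the Coulomb limit, the only charged matter letters left are the scalars $P_a,\tilde P_a$ with $m_a=l$. They are neutral under the diagonal $U(1)$ of the gauge group, so $m_1+m_2=0$. If $m_1\ne0$, at most one value of $a$ has $m_a=l$. Neutrality under $U(1)_0$ then prevents these letters from cancelling the $U(2)$ charge. Hence $m_1=m_2=0$, and then $l=0$. As in (3.10), this gives $\mathrm{HS}_C=1$.

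On the round sphere, (3.11) reduces (3.13) to

$$\frac1{4\sinh\pi\eta}\int d^2u\;(\tanh\pi u_1-\tanh\pi u_2)\,\sin\pi\eta(u_1-u_2)\;\mathrm e[(2\xi-\eta)\lambda-2nu_1u_2].$$

The two hyperbolic tangents contribute equally. In the first, the $u_2$ integral sets $u_1=\xi/n$ or $u_1=(\xi-\eta)/n$. The result is

$$|Z_{S^3}|=\frac{\sinh(\pi\eta/n)}{4n\,\sinh\pi\eta\;\cosh(\pi\xi/n)\,\cosh(\pi(\xi-\eta)/n)}.\tag{3.18}$$

For $n=2$ this is $\big[16\cosh\frac{\pi\eta}2\cosh\frac{\pi\xi}2\cosh\frac{\pi(\xi-\eta)}2\big]^{-1}$. It is invariant under the Weyl group of $SU(3)$, the flavor symmetry of $(A_1,D_4)$.

### 3.4 Gang–Kim–Stubbs theories and the opposite sheet

The same tools apply to $SU(2)_{n+3/2}$ with one half-hypermultiplet. Open the chain with (2.12), apply the move $n-1$ times, and close it with (2.15). The integrand becomes

$$\mathrm e[x_1^2+\omega x_1]\prod_{j=1}^{n-1}T_0(x_j,x_{j+1})\;T_0(x_n,-h),$$

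with superpotential (3.3). This is the $(A_1,A_{2n})$ theory of [1,5]. The duality is the level-rank partner of the $USp(2n)_{n+3/2}$ duality proposed in [11], and we regard it only as a check of the method.

The sheet $\gamma=-1$ is the parity conjugate of $\gamma=1$ [1]. Its duals are obtained by reversing the levels in Table 1.

## 4 A-twisting and TQFT modular data

Adding a flavor moment map to the superpotential forces $s=1$. It was observed in [1] that the deformed theory then has the same partition functions $Z_{g,p}$ as the A-twist, on degree-$p$ circle bundles over genus-$g$ surfaces. The deformed theory should flow to a unitary TQFT, which was identified there for $(A_1,A_3)$ by matching modular data. In the frames of Table 1 the deformation can be analyzed directly for all $n$.

We regard all TQFTs as spin theories and quantize them on the periodic torus. For an abelian level matrix $K$ of size $r$, the states are labelled by $p\in\mathbb Z^r+\frac12\mathrm{diag}\,K$ modulo $K\mathbb Z^r$. Up to overall phases,

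$$T_p=\mathrm e[p\,K^{-1}p],\qquad S_{pp'}=|\det K|^{-1/2}\,\mathrm e[-2p\,K^{-1}p'].\tag{4.1}$$

**$(A_1,A_{2n-1})$.** The moment map is $\tilde QQ$, so the deformation is a mass term. It leaves the pure $\mathcal N=2$ theory $U(2)_{k,-k}$ with $k=n+1$. Integrating out the gauginos gives $U(2)_{n-1,-(n+1)}$.

The states are the Weyl-antisymmetric states of the Cartan theory, whose level matrix is $K=-k\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. There are $n(n+1)/2$ of them, labelled by $0\le a<b\le n$. With $\varpi=e^{2\pi i/k}$,

$$T_{ab}=\varpi^{-ab},\qquad S_{ab,cd}=\tfrac1k\big(\varpi^{ad+bc}-\varpi^{ac+bd}\big).\tag{4.2}$$

For $k=3$, order the states as $(12),(02),(01)$. Then

$$T\propto\mathrm{diag}(1,\varpi^{-1},\varpi^{-1}),\qquad S=\frac i{\sqrt3}\begin{pmatrix}1&-1&1\\-1&\varpi^2&-\varpi\\1&-\varpi&\varpi^2\end{pmatrix}.$$

Up to overall phases, these are the modular matrices of $\widehat{\mathfrak{su}}(2)_{-4/3}$, including all relative signs.

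**$(A_1,D_{2n+1})$.** The Cartan moment map is $\phi$, and the deformation sets $\tilde PP$ to a nonzero constant. The complexified gauge group acts transitively on the solutions, with stabilizer the $U(1)$ defined by $z=\sigma$. The quartic term gives $Q$ a mass, and the remaining F-terms set $Q=\phi=0$.

The massive fermions come in pairs of opposite mass and do not shift the level. The unbroken theory is therefore $U(1)_N$, with $N=2n+1$. Setting $p=j-N/2$ in (4.1) gives

$$T_j\propto e^{-i\pi j(N-j)/N},\qquad S_{jj'}\propto\frac{(-1)^{j+j'}}{\sqrt N}\,e^{-2\pi ijj'/N},\qquad 0\le j,j'<N.\tag{4.3}$$

These are the modular matrices of the admissible characters of $\widehat{\mathfrak{su}}(2)_{-4n/(2n+1)}$ [27], which is the VOA of $(A_1,D_{2n+1})$.

**$(A_1,D_{2n})$.** Deform by a generic combination of $\phi$ and $\tilde QQ$. Again $\tilde PP\ne0$, and $Q,\tilde Q$ are massive. The gauge group is broken to the $U(1)^2$ defined by $z=u_1$, with $K=-n\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is $\mathbb Z_n$ gauge theory. It has $n^2$ states, labelled by $a,b\in\mathbb Z_n$, with

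$$T_{ab}=e^{-2\pi iab/n},\qquad S_{ab,cd}=\tfrac1n\,e^{2\pi i(ad+bc)/n}.\tag{4.4}$$

For $(A_1,D_4)$, a preliminary analysis in [1] found a single Bethe root, although $\widehat{\mathfrak{su}}(3)_{-3/2}$ has four admissible modules. Here there are four states, with $T\propto\mathrm{diag}(-1,1,1,1)$. This matches the conformal weights $0,-\frac12,-\frac12,-\frac12$ of those modules.

Relations between these logarithmic VOAs and abelian anyon theories were noticed in [28]. The deformations above realize such relations as Higgsing and mass flows. They fix the partition functions $Z_{g,p}$ of the A-twist up to phases. They do not determine its non-semisimple category of line operators.

## 5 Discussion and future directions

The abelian theories of [1] are deconfined forms of three small $\mathcal N=4$ Chern–Simons-matter theories. The length of the abelian chain is the non-abelian CS level, up to a fixed shift. The monopole superpotential generated by the circle reduction is the one produced by the deconfinement.

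Our derivation covers the sheets $\gamma=\pm1$ only. The lens-space picture of [10] suggests that on higher sheets the integer level should be replaced by a rational surgery, realized with $T[SU(2)]$ walls. We have not derived this.

The duals also offer a starting point for the problems on boundary conditions and line operators raised in [1]. Topological twists and boundary VOAs of Gaiotto–Witten theories can be studied from their Lagrangians [29]. It would be interesting to recover the 4d VOAs and their modules from Table 1 in this way.

## Appendix A: The Chern–Simons terms in the basic identities

We obtain (2.7), (2.8) and (2.10)–(2.12) by the standard real-mass limits, using (2.1).

In (2.6), set $\mu_4=\omega+w$ and send $w\to-\infty$. The integrand acquires $\mathrm e[\sigma^2+w^2]$. The heavy fields on the right give the exponent

$$\tfrac12\sum_{a\le3}(\mu_a+w)^2-\tfrac12\Big(w+\sum_{a\le3}\mu_a\Big)^2=w^2-\sum_{a<b\le3}\mu_a\mu_b,$$

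which yields (2.7). The same limit for $\mu_3$ gives, on the right,

$$-\mu_1\mu_2-(\omega+w)(\mu_1+\mu_2)+\tfrac12\sum_{a\le2}(\mu_a+w)^2=w^2+\tfrac12(\mu_1-\mu_2)^2-\omega(\mu_1+\mu_2),$$

which yields (2.8).

For the abelian identities, start from [18,22]

$$\int dx\prod_{a=1}^3\Gamma(u_a+x)\Gamma(\nu_a-x)=\prod_{a,b=1}^3\Gamma(u_a+\nu_b),\qquad\sum_{a=1}^3(u_a+\nu_a)=2\omega.$$

Set $u_3=\omega-\frac\Sigma2+L$ and $\nu_3=\omega-\frac\Sigma2-L$, and send $L\to+\infty$. The integrand acquires $\mathrm e[\Sigma(x+L)]$. The four heavy mesons give

$$\tfrac12\sum_{a\le2}\Big[\big(u_a-\tfrac\Sigma2-L\big)^2-\big(\nu_a-\tfrac\Sigma2+L\big)^2\Big]=\nu_1\nu_2-u_1u_2+\Sigma L,$$

which yields (2.10).

Next set $\nu_1=\nu$ and $\nu_2=\omega+w$ in (2.10), and send $w\to-\infty$. Including the factor $\mathrm e[\omega x]$ from $\psi_u$, the exponent in the integrand becomes $\frac12x^2+(\lambda+\nu+\omega)x+\frac12w^2$. On the right it becomes

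$$\nu(\omega+w)-u_1u_2-\tfrac12(\lambda+\nu+w)^2+\tfrac12\sum_a(u_a+w)^2=\omega\nu-2u_1u_2-\lambda\nu-\tfrac12\nu^2+\tfrac12w^2.$$

Multiplying both sides by $\mathrm e[\frac12\nu^2+\lambda\nu]$ gives (2.11).

Finally, take $u=(\sigma,-\sigma)$ and $\nu=\omega+w$, with $w\to-\infty$. The two exponents become $x^2+2\omega x+\frac12w^2$ and $3\sigma^2+\frac12w^2+\frac12\omega^2$, which gives (2.12).
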